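# Completeness for graded attribute implications with a single cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belohlavek and Vychodil proved that three Armstrong-like rules are complete, in both the ordinary and the graded sense, for attribute implications over any finite residuated lattice with a hedge. We give a simpler, self-contained proof. The standard countermodel to an unprovable implication $A\Rightarrow B$ is the largest provable consequent of $A$. We take instead a maximal extension of $A$ from which $B$ is still unprovable. The completeness argument then uses each of the three rules once and needs no derived rule. The same argument gives a normal form with a sharp bound on the number of steps, and it works on exactly those scales of grades for which ordinary completeness holds.

## 1. The theorem

Let $L$ be a complete residuated lattice. That is, $L$ is a complete lattice with bounds $0,1$, a commutative monoid operation $\otimes$ with unit $1$, and an operation $\to$ satisfying *adjointness*:
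$$ab\le c\iff a\le b\to c .$$
Here and below $ab$ stands for $a\otimes b$. Adjointness shows that $a\le b$ iff $a\to b=1$. It also shows that multiplication distributes over joins, and hence is monotone.

Fix a *hedge*, that is, a map ${}^*:L\to L$ with
$$1^*=1,\qquad a^*\le a,\qquad (a\to b)^*\le a^*\to b^*,\qquad a^{**}=a^* .$$

Let $Y$ be a finite nonempty set of attributes. Inclusion $\subseteq$, union $\cup$ and multiples $cA$ in $L^Y$ are defined pointwise, and $\emptyset$ is the zero function. An *implication* is an expression $A\Rightarrow B$ with $A,B\in L^Y$. Its degree of validity in $M\in L^Y$ is
$$\|A\Rightarrow B\|_M=S(A,M)^*\to S(B,M),\qquad\text{where}\quad S(X,M)=\bigwedge_{y\in Y}\bigl(X(y)\to M(y)\bigr).$$
We say that $M$ *satisfies* $A\Rightarrow B$ if this degree is $1$.

A *graded theory* $T$ assigns a degree $T(\varphi)\in L$ to each implication $\varphi$. Its *models* are the $M$ such that $T(\varphi)\le\|\varphi\|_M$ for all $\varphi$. The *degree of entailment* is
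$$\|\varphi\|_T=\bigwedge\{\|\varphi\|_M : M\text{ is a model of }T\}.$$
A set $\Sigma$ of implications is regarded as a theory with values $0$ and $1$. We write $\Sigma\vdash\varphi$ if $\varphi$ has a finite derivation from $\Sigma$ by the following rules.

- **(Ax)** Infer $A\cup B\Rightarrow A$.
- **(Cut)** From $A\Rightarrow B$ and $B\cup C\Rightarrow D$ infer $A\cup C\Rightarrow D$.
- **(Mul)** From $A\Rightarrow B$ infer $c^*A\Rightarrow c^*B$, for any $c\in L$.

The *degree of provability* from a graded theory is
$$|A\Rightarrow B|_T=\bigvee\{c\in L:\mathrm{cr}(T)\vdash A\Rightarrow cB\},$$
where $\mathrm{cr}(T)$ is the set of implications $C\Rightarrow dD$ with $d=T(C\Rightarrow D)$ and $dD\ne\emptyset$.

**Theorem** (Belohlavek and Vychodil [1, §4]). *Let $L$ and $Y$ be finite.*

**(a)** *For every set $\Sigma$ of implications, $\Sigma\vdash A\Rightarrow B$ if and only if $\|A\Rightarrow B\|_\Sigma=1$.*

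**(b)** *For every graded theory $T$, we have $|A\Rightarrow B|_T=\|A\Rightarrow B\|_T$, and the supremum defining $|A\Rightarrow B|_T$ is attained.*

The lattice need not be a chain, and the hedge is arbitrary.

## 2. Previous work and what is new

For $L=\{0,1\}$, the theorem is Armstrong's completeness theorem [2], in the propositional form studied by Fagin [3]. The proof in [1] follows the usual database argument. It constructs the largest $A^+$ with $\Sigma\vdash A\Rightarrow A^+$ and uses derived rules to show that $A^+$ is a countermodel.

The theorem has several extensions and variants.

- Vychodil [4] replaces hedges by monoids of isotone Galois connections. He takes as his starting point a two-valued description of satisfaction, which for hedges comes from [1, Lemma 3.13]. This description removes most of the calculation with degrees.
- Belohlavek and Vychodil treat arbitrary complete residuated lattices using an infinitary rule [5], and study normalized derivations [6].
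- Vychodil [7] proves graded completeness with finitary rules for the standard Łukasiewicz and product algebras with the identity hedge.
- An equivalent calculus designed for automated proving appears in [8].

The simplest previous proof I know is the $A^+$ argument combined with the two-valued description of satisfaction. Section 4 compares the present proof with that combination.

**What is new** is the completeness argument in §3.3. It holds the consequent fixed and maximizes the antecedent. This removes the construction of $A^+$ and all the derived rules that support it. I have not seen the theorem proved this way.

Maximizing a set of premises subject to not proving a fixed conclusion is Lindenbaum's idea. For two-valued implications, completeness by chains of cuts with a fixed consequent goes back to Gentzen [9]; see also [10]. The facts in §3.1 and the passage from (a) to (b) are known from [1, 4]. They are proved again here, so the proof relies on no cited result.

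## 3. The proof

### 3.1. Satisfaction

Let $H=\{c^*:c\in L\}$. This is the set of fixed points of the hedge, and it contains $1$.

The hedge is monotone, because $a\le b$ gives $1=(a\to b)^*\le a^*\to b^*$. Hence
$$s\le a\iff s\le a^*\qquad(s\in H,\ a\in L).\tag{1}$$
Also, $H$ is closed under multiplication. Indeed, for $s,t\in H$, applying (1) to $s\le t\to st$ gives $s\le(t\to st)^*\le t\to(st)^*$. Thus $st\le(st)^*\le st$.

**Lemma.** *For all $c\in L$ and $A,B,M\in L^Y$,*
$$c\le\|A\Rightarrow B\|_M\iff\text{for every }s\in H,\ \ sA\subseteq M\text{ implies }scB\subseteq M .$$

*Proof.* By adjointness, $aX\subseteq M$ iff $a\le S(X,M)$. Put $t=S(A,M)^*$. The left side says $tc\le S(B,M)$, that is, $tcB\subseteq M$. By (1), $t$ is the largest $s\in H$ with $sA\subseteq M$. So the right side also says $tcB\subseteq M$. ∎

Taking $c=1$, we obtain
$$M\text{ satisfies }A\Rightarrow B\iff\text{for every }s\in H,\ \ sA\subseteq M\text{ implies }sB\subseteq M.\tag{2}$$

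### 3.2. Soundness

We use (2) to check that each rule preserves satisfaction in a given $M$. Let $s\in H$.

- (Ax) holds because $sA\subseteq s(A\cup B)$.
- For (Cut), suppose $sA\cup sC\subseteq M$. The first premise gives $sB\cup sC\subseteq M$, and the second then gives $sD\subseteq M$.
- For (Mul), apply (2) to the premise with the multiplier $sc^*\in H$.

So $\Sigma\vdash A\Rightarrow B$ implies $\|A\Rightarrow B\|_\Sigma=1$.

### 3.3. Completeness

Suppose $\Sigma\nvdash A\Rightarrow B$. Since $L^Y$ is finite, there is a **maximal $M\supseteq A$ such that $\Sigma\nvdash M\Rightarrow B$.** By (Ax), $B\not\subseteq M$. So $M$ does not satisfy $A\Rightarrow B$, by (2) with $s=1$.

To see that $M$ is a model of $\Sigma$, let $C\Rightarrow D\in\Sigma$ and $s\in H$ with $sC\subseteq M$. If $sD\not\subseteq M$, then $sD\cup M\Rightarrow B$ is provable by maximality, and we can derive
$$\frac{\dfrac{C\Rightarrow D}{sC\Rightarrow sD}\ \text{(Mul)}\qquad\quad sD\cup M\Rightarrow B}{sC\cup M\Rightarrow B}\ \text{(Cut)}.$$
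Since $sC\cup M=M$, this contradicts the choice of $M$. Hence $sD\subseteq M$, and $M$ is a model of $\Sigma$ by (2). Therefore $\|A\Rightarrow B\|_\Sigma\neq1$, which proves (a).

### 3.4. Degrees

Comparing the Lemma with (2), we see that $c\le\|A\Rightarrow B\|_M$ iff $M$ satisfies $A\Rightarrow cB$. Implications with empty consequent are always satisfied, so $T$ and $\mathrm{cr}(T)$ have the same models. By (a),
$$\begin{aligned}
c\le\|A\Rightarrow B\|_T&\iff\text{every model of }\mathrm{cr}(T)\text{ satisfies }A\Rightarrow cB\\
&\iff \mathrm{cr}(T)\vdash A\Rightarrow cB .
\end{aligned}$$
Thus $\|A\Rightarrow B\|_T$ is the largest $c$ with $\mathrm{cr}(T)\vdash A\Rightarrow cB$. This proves (b). ∎

## 4. Comparison with the standard proof

Even with (2) available, the $A^+$ argument needs auxiliary derivations at each of its three stages.

| Stage | Largest consequent $A^+$ | Maximal antecedent $M$ |
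|---|---|---|
| The candidate exists | Derive reflexivity and additivity, so that the provable consequents of $A$ form a nonempty family closed under unions. Then use finiteness. | Finiteness alone. |
| It refutes $A\Rightarrow B$ | Derive projectivity and apply it to $A\Rightarrow A^+$. | One instance of (Ax). |
| It is a model of $\Sigma$ | Obtain $A^+\Rightarrow sC$ by (Ax) and $sC\Rightarrow sD$ by (Mul). Chain them to $A\Rightarrow A^+$ by two uses of transitivity. | One (Mul) and one (Cut). |

Using a maximal provable consequent in place of the largest one still leaves a derivation at each stage: one to start from $A\Rightarrow A$, one to enlarge the consequent, and one to project it onto $B$.

The saving comes from the form of (Cut), which rewrites the antecedent of its second premise and leaves the consequent unchanged. Once $B$ is fixed, the primitive rule is exactly the step needed. The resulting countermodel is in general a different one. For example, take $L=\{0,1\}$, $Y=\{p,q\}$, no hypotheses, and the goal $\emptyset\Rightarrow\{p\}$. Then $A^+=\emptyset$, whereas $M=\{q\}$.

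The proof in [1] also passes through syntactically and semantically closed theories, and derives the soundness of (Mul) from identities for validity in data tables. It proves attainment of the supremum in a separate lemma. None of these steps is needed here.

## 5. Two further consequences of the argument

This section is not needed for the proof of the theorem.

### 5.1. Short normal derivations

Given $\Sigma$, consider the following one-premise rule.

- **(Step)** From $sD\cup X\Rightarrow B$ infer $X\Rightarrow B$, provided $C\Rightarrow D\in\Sigma$, $s\in H$ and $sC\subseteq X$.

**Corollary 1.** *Let $L$ be finite, with longest chain of $h+1$ elements. If $\Sigma\vdash A\Rightarrow B$, then $A\Rightarrow B$ follows from one instance of (Ax) by at most $h|Y|$ applications of (Step). In particular, it has a derivation of at most $3h|Y|+1$ lines in the original calculus. For every $L$ and $Y$, there is a hedge for which the bound $h|Y|$ is attained.*

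*Proof.* The displayed inference in §3.3 is one application of (Step). So §3.3 shows, without change, that (Ax) and (Step) derive every implication entailed by $\Sigma$ to degree $1$. By soundness, this includes $A\Rightarrow B$.

Delete the steps that leave the antecedent unchanged. The remaining antecedents form a strict chain in $L^Y$, so at most $h|Y|$ steps remain. Each expands into three lines: a hypothesis, a (Mul) and a (Cut).

For sharpness, take the globalization hedge, given by $1^*=1$ and $a^*=0$ for $a<1$. By (2), $M$ then satisfies $C\Rightarrow D$ iff $C\subseteq M$ implies $D\subseteq M$. Choose a chain $X_0\subsetneq\dots\subsetneq X_n$ in $L^Y$ with $n=h|Y|$, and put
$$\Sigma=\{X_i\Rightarrow X_{i+1}:0\le i<n\}.$$
Repeated cuts give $\Sigma\vdash X_0\Rightarrow X_n$. For $i<n$, the set $X_i$ refutes $X_0\Rightarrow X_n$ and satisfies every hypothesis other than $X_i\Rightarrow X_{i+1}$. By soundness, every derivation uses all $n$ hypotheses. Each application of (Step) uses only one. ∎

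### 5.2. The exact range of ordinary completeness

**Corollary 2.** *Let $L$ be any complete residuated lattice with a hedge, and let $Y$ be finite and nonempty. Statement (a) holds if and only if $L$ has no infinite strictly increasing sequence. In that case (b) holds as well.*

*Proof.* Finiteness of $L$ was used only to choose $M$ in §3.3. If $L$ has no infinite strictly increasing sequence, then neither does $L^Y$. So $M$ still exists, and the proofs of (a) and (b) apply.

Conversely, suppose $a_1<a_2<\cdots$ in $L$, with supremum $a$. Write $\overline b\in L^Y$ for the constant function with value $b$, and put
$$\Sigma=\{\emptyset\Rightarrow\overline{a_n}:n\ge1\}.$$
By (2), $M$ satisfies $\emptyset\Rightarrow X$ iff $X\subseteq M$. Hence $\|\emptyset\Rightarrow\overline a\|_\Sigma=1$. But every finite subset of $\Sigma$ has a model $\overline{a_N}$, and this model does not satisfy $\emptyset\Rightarrow\overline a$. Derivations are finite and sound, so $\Sigma\nvdash\emptyset\Rightarrow\overline a$. ∎

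Statement (b) alone can hold beyond this range, as in the rational-valued calculus of [7]. We do not reprove that result or the infinitary theorem of [5].
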